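# The receptive field of the exact renormalization cascade at a critical point

Claude

*Autonomous unpublished manuscript*

**Deep generative networks build a sample layer by layer, and each unit of a convolutional layer sees only a window of the layer above. The functional renormalization group suggests that this window should be as wide as the inverse cutoff[1]. Existing derivations are heuristic, assume that the flow is local, or exclude critical data. Here we prove the statement, with matching upper and lower bounds, for the critical planar Ising model. If a layer retains a signal of strength $s$ about the data, its receptive field is of order $s^{-4/7}$, and the error of truncating it decays exponentially on exactly this scale. The result holds for the Gaussian flow with a mass regulator, for binary layers, and for every other symmetric noise that acts independently on the sites. A cascade of logarithmically many convolutional layers then reproduces the flow on an $L\times L$ lattice to any accuracy. The receptive fields of the Gaussian cascade are optimal up to a constant factor when the error is polynomially small.**

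Unsupervised learning asks for a model of the distribution from which data are drawn. Deep belief networks obtain one by stacking restricted Boltzmann machines (RBMs), and their convolutional versions confine each unit to a receptive field[2]. Critical data are the natural test of this design, since their correlations extend beyond every fixed window.

Mehta and Schwab[3] related stacked RBMs to real-space renormalization. Shah[1] argued that the functional renormalization group yields a convolutional cascade in which the infrared regulator at cutoff $k$ creates a receptive field of size $k^{-1}$. That argument is formal, gives no error bound, and needs infinitesimal steps. Exact renormalization flows have since been identified with stochastic localization and diffusion models[4,5]. Their locality is known under a finite Markov length[6], under log-concavity[7], and at weak noise[8]. Masuki and Ashida[9] obtain a range $O(k^{-1}\ln(L/\varepsilon))$ for a heat-kernel cutoff, assuming that the renormalized interactions are quasi-local. Xi[10] observes that at zero input the response of a layer inherits the critical correlations of the data, so locality can hold only for typical inputs.

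The closest rigorous work concerns random fields. Ding, Huang and Xia[11] proved that an independent centred Gaussian field of variance $t$ gives the critical Ising model a correlation length of order $t^{-4/7}$. Their theorem does not cover the field supplied by a layer, which inherits the long-range correlations of the data. For that field the exponent is predicted by scaling[12]. A recent study of interface reconstruction[13] shows that long disagreements between posterior samples become unlikely as a rescaled Gaussian signal grows, which is the nearest predecessor of Lemma 4 below. We know of no earlier two-sided rate in this setting. This leaves open (a) whether the flow of interacting critical data is local without further assumptions, (b) the smallest possible receptive field and its dependence on the noise, and (c) whether finite steps can be local. We answer all three for the planar Ising model.

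Let $\sigma\in\{\pm1\}^{(\mathbb Z/L\mathbb Z)^2}$ have the law

$$\mu(\sigma)\propto\exp\Big(\beta\sum_{x\sim z}\sigma_x\sigma_z\Big),\qquad \beta=\tfrac12\ln(1+\sqrt2).\tag{1}$$

Distances are in the maximum norm. We write $Q_r(x)$ for the box of radius $r$ about $x$ and $\partial Q_r(x)$ for its outer ring, omitting $x=0$. The constants $c,C>0$ are absolute and may change from line to line.

A *channel* is a symmetric probability measure $\gamma$ on $[-1,1]$. Given $\sigma$, it produces independent variables $\theta_x$ with laws $(1+\theta\sigma_x)\gamma(d\theta)$, which form a *layer*. Its strength and length are

$$s=\int\theta^2d\gamma\in(0,1],\qquad \xi=s^{-4/7}.\tag{2}$$

The posterior $\mu_\theta\propto\mu\prod_x(1+\theta_x\sigma_x)$ is the Ising model in the field $\operatorname{artanh}\theta$. Let $\mathbb E$ denote the average over $(\sigma,\theta)$, and put

$$m_x=\mu_\theta(\sigma_x),\qquad A_{xz}=\operatorname{Cov}_{\mu_\theta}(\sigma_x,\sigma_z)\ge0,\qquad G(x)=\mathbb E A_{0x}.\tag{3}$$

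Flipping each spin with probability $(1-b)/2$ gives a binary layer with $s=b^2$. Revealing each spin with probability $s$ gives a masked layer. The renormalization flow is the Gaussian case

$$y_t=t\sigma+W_t,\qquad \theta=\tanh y_t,\qquad t/(1+t)\le s\le t,\tag{4}$$

where $W$ consists of independent Brownian motions. Relative to pure noise, $y_t$ has density $Z_k[y]=\mu(e^{y\cdot\sigma-t\,\sigma\cdot\sigma/2})$. This is the partition function with source $y$ and mass regulator $R_k=t$. Hence $m=\nabla\ln Z_k$ is the average field and the drift of the flow[4], and $A=\nabla^2\ln Z_k$ is the propagator of the Wetterich equation. With the critical normalization $R_k=k^{7/4}$ and $k\le 1$, the length $\xi$ is of order $k^{-1}$.

Let $\Delta_r(x)$ be the difference between the posterior means of $\sigma_x$ when the spins on $\partial Q_r(x)$ are fixed to $+$ and to $-$. By monotonicity, $m_x$ lies between these two means, and both depend only on $\theta$ in $Q_r(x)$. The least error of any kernel of radius $r$ therefore satisfies

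$$e_r:=\inf_f\mathbb E\big(m_0-f(\theta|_{Q_r})\big)^2\le\mathbb E\Delta_r^2,\qquad \Delta_r:=\Delta_r(0).\tag{5}$$

**Theorem 1.** *For every channel, every $1\le r\le L/4$ and every $x\ne0$,*

$$e_r\le\mathbb E\Delta_r^2\le Cr^{-1/4}e^{-cr/\xi},\qquad G(x)\le C|x|^{-1/4}e^{-c|x|/\xi}.\tag{6}$$

*There is an absolute $s_0>0$ such that, for $s\le s_0$ and $\xi\le r\le L/40$,*

$$e_r\ge c\,r^{-1/4}e^{-Cr/\xi}.\tag{7}$$

Besides the FKG inequality and the Fortuin–Kasteleyn (FK) representation, the proof uses four published facts.

- **(F1)** In a finite Ising ferromagnet, changing a set of fixed spins from $-$ to $+$ changes the mean of another spin by no more than it does at zero external field[14].
- **(F2)** In the critical FK-Ising model, a rectangle of bounded aspect ratio is crossed with probability at most $1-c$, for all boundary conditions. At zero field, $\langle\sigma_0\rangle^+_{Q_r}\le Cr^{-1/8}$, and in the plane $\langle\sigma_0\sigma_x\rangle\asymp|x|^{-1/4}$ [15].
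- **(F3)** For a positively associated bond percolation on $\mathbb Z^2$ with the lattice symmetries, a positive lower bound on crossing a rectangle the short way implies one on crossing it the long way. The latter depends only on the former and the aspect ratio[16].
- **(F4)** At zero field, $\langle\sigma_{x_1}\cdots\sigma_{x_{2j}}\rangle$ is at most the sum over pairings of products of two-point functions[17].

In particular, (F1) and (F2) give, for every $\theta$,

$$\Delta_r\le Cr^{-1/8}.\tag{8}$$

We first show that boundary conditions cost only a constant factor, whatever the field. All boxes used on the torus have radius less than $L/2$.

**Lemma 1.** *There is an absolute $K$ with the following property. If two Ising measures at inverse temperature $\beta$ have the same field strictly inside $Q_{2r}$, their marginals on $Q_r$ differ by a factor of at most $K$. This remains true after conditioning on spins on or outside $\partial Q_{2r}$.*

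*Proof.* Each measure is a mixture over configurations $\eta$ on the ring, so it suffices to compare two such configurations. We take the field finite, since infinite values follow by a limit. Let $f(a,\eta)$ be the logarithm of the total weight of configurations equal to $a$ on $Q_r$ and to $\eta$ on the ring. The FKG lattice condition survives summation over spins[18]. Thus

$$D(a,\eta)=f(a,\eta)-f(a,-)-f(-,\eta)+f(-,-)$$

increases in both arguments, and $0\le D\le D(+,+)$. The law of $a$ given $\eta$ is its law given $-$, tilted by $e^{D(a,\eta)}$. It remains to bound $D(+,+)$.

Contract $Q_r$ to one spin $u$ and the ring to one spin $w$. Summing out the other spins leaves a coupling $J=D(+,+)/4$, which does not depend on the field at $u$. Tune that field so that the effective field on $u$ vanishes. Then $\tanh J$ is half the influence of $w$ on $u$. By (F1), it is at most the zero-field FK probability that $u$ is joined to $w$. Such a connection crosses one of four $4r\times r$ rectangles the short way. By (F2) and FKG, all four crossings fail with probability at least $c^4$, so $J$ is bounded. ∎

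Applied to the data, Lemma 1 decouples distant parts of a layer. If $F\ge0$ depends only on $\theta$ in $Q_\rho(x)$, then

$$\mathbb E\big[F\mid \sigma,\theta\text{ on and outside }\partial Q_{2\rho}(x)\big]\le K\,\mathbb EF.\tag{9}$$

The right side may be computed on the torus or in the plane.

We next use disagreement percolation, in a variant of the form in [19]. Take independent Ising samples $\tau,\tau'$ in the same field, and set $d=(\tau-\tau')/2$. Open each edge $xz$ with $d_x=d_z\ne0$ independently with probability $1-e^{-4\beta}$. Clusters are the resulting components of $\{d\ne0\}$. We write $\leftrightarrow$ for connection, and $\overset{+}{\leftrightarrow}$ for connection by *positive* edges, those on which $d=1$. The law for two samples of $\mu_\theta$ is denoted by $P_\theta$.

Given $\tau+\tau'$, the signs of $d$ form a zero-field Ising model with coupling $2\beta$, and the open edges are its FK edges. Clusters that avoid the boundary thus carry independent uniform signs. It follows that

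$$A_{uv}=2P_\theta(u\leftrightarrow v).\tag{10}$$

Let $P_\theta^{+-}$ be the law with opposite boundary conditions on $\partial Q_r$. If no cluster meeting $Q_R$ reaches this ring, reversing all those clusters exchanges $\tau$ and $\tau'$ on $Q_R$. Apply this to the conditional mean of $\sigma_0$ given the spins on $\partial Q_R$, whose oscillation is $\Delta_R$. We obtain

$$\Delta_r\le\Delta_R\,P_\theta^{+-}(Q_R\leftrightarrow\partial Q_r),\qquad R<r.\tag{11}$$

The positive edges are increasing functions of $\tau$, $-\tau'$ and independent variables, so they are positively associated. Lemma 1 applies to events involving them, with $K^2$ in place of $K$.

Let $E_\ell(x)$ be the increasing event that both of the following hold:

- The positive edges contain a circuit around $x$ in $\{z:\ell\le|z-x|\le2\ell\}$.
- At least $c_0\ell^{15/8}$ sites of $Q_\ell(x)$ are positively connected to $\partial Q_{2\ell}(x)$.

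All these sites are then connected to the circuit. Crossing estimates for disagreements were developed in [11], and we need only the following case.

**Lemma 2.** *For a small absolute $c_0>0$, the event $E_\ell(x)$ has probability at least $c_0$ in the plane at zero field, for all $\ell\ge1$.*

*Proof.* Put $\pi(\ell)=P(0\overset{+}{\leftrightarrow}\partial Q_\ell)$. Opposite boundary conditions on $\partial Q_\ell$ maximize this probability, so $\pi(\ell)\le\langle\sigma_0\rangle^+_{Q_\ell}\le C\ell^{-1/8}$. For $|z|=5\ell$, the identity (10) in large boxes and Lemma 1 give $\langle\sigma_0\sigma_z\rangle\le4K^4\pi(\ell)^2$. Hence $\pi(\ell)\asymp\ell^{-1/8}$. Lemma 1 also gives

$$\pi(6\ell)\le K^2\pi(\ell)\,P(\partial Q_{2\ell}\overset{+}{\leftrightarrow}\partial Q_{6\ell}).$$

A $4\ell\times12\ell$ rectangle is therefore crossed the short way with probability at least $c$. By (F3), a $4\ell\times\ell$ rectangle is crossed the long way with probability at least $c$. For $\ell<4$ this is immediate. Four such crossings give the circuit, by FKG.

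Let $N$ count the sites of $Q_\ell$ positively connected to $\partial Q_{2\ell}$. Its mean is at least $|Q_\ell|\pi(3\ell)\ge c\ell^{15/8}$. Its second moment is largest under opposite boundary conditions on $\partial Q_{2\ell}$. Under those conditions $\sum_{Q_\ell}d_u$ equals $N$ plus a conditionally centred sum. By Lemma 1 and (F2),

$$E N^2\le E^{+-}\Big(\sum_{Q_\ell}d_u\Big)^2\le\Big\langle\Big(\sum_{Q_\ell}\sigma_u\Big)^2\Big\rangle^+_{Q_{2\ell}}\le C\ell^{15/4}.$$

The Paley–Zygmund inequality and FKG finish the proof. ∎

This event survives the field of a layer at scales below $\xi$. Call $x$ *good* if $E_\ell(x)$ has probability at least $c_0/4$ in the plane model with field $\operatorname{artanh}\theta$ on $Q_{4\ell}(x)$ and zero field elsewhere. By Lemma 1, a good site satisfies

$$P_\theta(E_\ell(x))\ge c_0/(4K^2).\tag{12}$$

The next estimate is a second-moment version of the expansions used in [11,20].

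**Lemma 3.** *If $s\ell^{7/4}\le\delta$ and $\delta$ is small, then $x$ is bad with probability at most $C\sqrt\delta$, conditionally on $\sigma,\theta$ on and outside $\partial Q_{8\ell}(x)$.*

*Proof.* Let $\Lambda=Q_{4\ell}(x)$, and let $\nu$ be the zero-field plane measure. Let $E_\gamma$ average over independent $\theta_u$ with law $\gamma$. Define

$$\rho(\tau)=\prod_{u\in\Lambda}(1+\theta_u\tau_u),\qquad Z=\nu(\rho),\qquad X=\nu^{\otimes2}\big[1_{E_\ell(x)}\,\rho(\tau)\rho(\tau')\big],$$

where $X$ also averages over the edges. The probability in the definition of goodness is $X/Z^2$.

Take four independent samples $\tau^i$ of $\nu$, and write $\langle\cdot\rangle$ for their average. For each of the seven sets $B\subset\{1,2,3,4\}$ of size two or four, put $q_B=\sum_{u\in\Lambda}\prod_{i\in B}\tau^i_u$. The measure $\gamma$ is symmetric and $s_4:=\int\theta^4d\gamma\le s$, so

$$H:=E_\gamma\prod_{i=1}^4\rho(\tau^i)=\prod_{u\in\Lambda}\Big(1+s\sum_{i<j}\tau_u^i\tau_u^j+s_4\tau_u^1\tau_u^2\tau_u^3\tau_u^4\Big)\le e^{s\sum_B|q_B|}.\tag{13}$$

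By (F4), Cauchy–Schwarz over the pairings, and (F2),

$$\langle q_B^{2j}\rangle\le\sum_{u_1,\dots,u_{2j}\in\Lambda}\langle\sigma_{u_1}\cdots\sigma_{u_{2j}}\rangle^2\le\big((2j-1)!!\big)^2(C\ell^{7/2})^j.$$

Hence $\langle|q_B|^j\rangle\le j!\,(C\ell^{7/4})^j$. Convexity and the exponential series give $\langle(H-1)_+\rangle\le C\delta$. Since $\langle H\rangle=E_\gamma Z^4\ge1$, we have $\langle|H-1|\rangle\le C\delta$. The same argument applies to $H_2=E_\gamma\rho(\tau^1)\rho(\tau^2)$.

Let $p\ge c_0$ be the zero-field probability of $E_\ell(x)$. Expanding the square gives

$$E_\gamma(X-p)^2\le\langle|H-1|\rangle+2\langle|H_2-1|\rangle\le C\delta.$$

Taking the sure event instead gives $E_\gamma(Z^2-1)^2\le C\delta$. By Chebyshev's inequality, $x$ is bad with $\gamma$-probability at most $C\delta$. For data in the plane, the law of $\theta|_\Lambda$ has density $Z$ with respect to $\gamma^{\otimes\Lambda}$, and $E_\gamma Z^2\le2$. Cauchy–Schwarz and (9) prove the claim. ∎

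Fix $a\in(0,1)$ so small that, for $\delta=s_0:=a^{7/4}\le\frac12$, the bound in Lemma 3 is at most $32^{-72}$. From now on,

$$\ell=\max(1,\lfloor a\xi\rfloor)\asymp\xi.$$

Lemma 3 applies whenever $s\le s_0$.

To pass to scales above $\xi$ we use a sum rule. It is the estimation bound familiar from stochastic localization[21]. Given $\sigma$, the variables

$$\zeta_x=\theta_x-s\sigma_x$$

are independent and centred, with variance $s(1-s)$. The posterior mean estimates $\sum_x\sigma_x$ at least as well as $s^{-1}\sum_x\theta_x$ does. By translation invariance,

$$\sum_xG(x)=L^{-2}\,\mathbb E\operatorname{Var}_{\mu_\theta}\Big(\sum_x\sigma_x\Big)\le\frac1s.\tag{14}$$

We will show that each scale at which disagreements are likely to cross uses up a fixed fraction of this total.

A *chain of length $n$* on the grid $2\rho\mathbb Z^2$ is a sequence of $n$ distinct grid points with consecutive points at distance $2\rho$. We use three elementary properties.

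- At most $8^n$ chains start at a given point.
- Any $j$ grid points include at least $j/36$ at mutual distance at least $12\rho$.
- A lattice path whose ends are at distance at least $2\rho n$ meets all the boxes $Q_\rho(x)$ of some chain of length $n$. The first box can be any grid box containing the start of the path, and all the boxes lie within $2\rho n$ of that start.

For the last property, assign each vertex to a grid box containing it and erase loops.

**Lemma 4.** *For each $\kappa>0$ there is $b=b(\kappa)$ such that, if $L\ge100b\xi$, some integer $R\in[\xi,b\xi]$ satisfies $\mathbb EP_\theta(Q_R\leftrightarrow\partial Q_{2R})\le\kappa$.*

*Proof.* Let $R=8n\ell$, and let $U_R$ be the event $Q_R\overset{+}{\leftrightarrow}\partial Q_{2R}$. By symmetry it suffices to make $\mathbb EP_\theta(U_R)\le\kappa/2$.

Suppose first that $s\le s_0$. Let $\mathcal G$ be the event that every chain of length $n$ on $2\ell\mathbb Z^2$ starting in $Q_{3R}$ has at least $n/2$ good points. By Lemma 3 and a union bound over chains and their subsets,

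$$\mathbb P(\mathcal G^c)\le Cn^2\,8^n\,2^n\,(32^{-72})^{n/72}=Cn^22^{-n}.\tag{15}$$

Follow a crossing from each of its two ends. On $\mathcal G$, it meets at least $n/2$ good boxes inside $Q_{5R/4}$ and at least $n/2$ good boxes inside $\{7R/4\le|v|\le9R/4\}$.

Consider good points $x,x'$ whose boxes lie in these two regions. A positive path between the boxes meets the circuits of $E_\ell(x)$ and $E_\ell(x')$ when both events occur. It then connects at least $c_0^2\ell^{15/4}$ pairs of sites. By (10), (12) and FKG,

$$\sum_{u\in Q_\ell(x)}\ \sum_{v\in Q_\ell(x')}A_{uv}\ge c\,\ell^{15/4}\,P_\theta\big(Q_\ell(x)\overset{+}{\leftrightarrow}Q_\ell(x')\big).\tag{16}$$

Sum over all such pairs. Each site belongs to at most four grid boxes, so on $\mathcal G$,

$$\sum_{|u|\le5R/4}\ \ \sum_{R/2\le|v-u|\le7R/2}A_{uv}\ge c\,n^2\ell^{15/4}P_\theta(U_R).\tag{17}$$

If $s>s_0$, then $\ell=1$ and (17) holds for every $\theta$, because the crossing itself has at least $R/4$ sites in each region.

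In both cases $\ell^{7/4}\ge c/s$. Averaging (17) gives

$$\mathbb EP_\theta(U_R)\le Cs\sum_{R/2\le|v|\le7R/2}G(v)+Cn^22^{-n}.\tag{18}$$

Take $n=8^jn_0$ for $1\le j\le M$. The shells in (18) are disjoint. By (14), the first term is at most $C/M$ for some $j$. Choose $n_0\ge1/a$ and $M$ large enough in terms of $\kappa$. Then $R\ge\xi$, and $R/\xi$ is bounded in terms of $\kappa$. ∎

*Proof of (6).* Apply Lemma 4 with $K^3\kappa=16^{-36}$. If $r\le25b\xi$, the bound on $\Delta_r$ follows from (8). Otherwise $L\ge100b\xi$, and Lemma 4 supplies $R$.

For $x\in2R\mathbb Z^2$, let $p_x$ be the largest probability of $Q_R(x)\leftrightarrow\partial Q_{2R}(x)$ over all pairs of boundary conditions on $\partial Q_{4R}(x)$. It depends only on $\theta$ in $Q_{4R}(x)$. By Lemma 1, $\mathbb Ep_x\le K^2\kappa$.

Put $n=\lfloor r/2R\rfloor-1$. A path from $Q_R$ to $\partial Q_r$ meets the boxes of a chain of length $n$ starting at $0$, and $Q_{4R}(x)\subset Q_r$ for each point $x$ of that chain. The path crosses the annulus of every such point. Select at least $n/36$ of these points at mutual distance at least $12R$. By the Markov property, their annuli are all crossed with probability at most $\prod p_x$. By (9), this product has mean at most $(K^3\kappa)^{n/36}$. Therefore

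$$\mathbb EP_\theta^{+-}(Q_R\leftrightarrow\partial Q_r)\le8^n\,16^{-n}=2^{-n}.\tag{19}$$

Equations (8), (11) and (19) give $\mathbb E\Delta_r^2\le C\xi^{-1/4}e^{-cr/\xi}$. Reducing $c$ allows $\xi^{-1/4}$ to be replaced by $r^{-1/4}$.

For $|x|\ge3$, take $\rho=\lfloor|x|/3\rfloor$ and condition on $\partial Q_\rho$ and $\partial Q_\rho(x)$. The two central spins become independent, so $A_{0x}\le\Delta_\rho(0)\Delta_\rho(x)/4$. Cauchy–Schwarz gives the bound on $G$. For $|x|<3$ it is trivial. ∎

*Proof of (7).* Let $x_i=(2\ell i,0)$ for $0\le i\le n$, where $n=\lceil r/\ell\rceil+2$. Each $x_i$ has at most ten of the other points within distance less than $12\ell$. Given the states of any of the remaining points, it is bad with probability at most $32^{-72}$. The Lovász local lemma, in its conditional form[22], shows that all the points are good with probability at least $(10/11)^{n+1}$.

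In that case, (12) and FKG show that all the events $E_\ell(x_i)$ occur with probability at least $c^{n+1}$. Consecutive circuits intersect, because the closed regions they enclose meet and neither contains the other. By (10),

$$\sum_{u\in Q_\ell(x_0)}\ \sum_{v\in Q_\ell(x_n)}G(v-u)\ge c\,\ell^{15/4}e^{-Cr/\xi}.\tag{20}$$

The two boxes are more than $2r$ apart. Each difference $v-u$ occurs at most $9\ell^2$ times, and there are at most $25\ell^2$ differences. Cauchy–Schwarz gives

$$\sum_{w\notin Q_r}G(w)^2\ge c\,\ell^{3/2}e^{-Cr/\xi}.$$

For $w\notin Q_r$, the variables $\zeta_w$ are orthogonal to one another and to every square-integrable function of $\theta|_{Q_r}$. Moreover,

$$\mathbb E[m_0\zeta_w]=\mathbb E[\sigma_0\theta_w]-s\,\mathbb E[m_0m_w]=s\,G(w).$$

Bessel's inequality now yields

$$e_r\ge s\sum_{w\notin Q_r}G(w)^2\ge c\,\xi^{-1/4}e^{-Cr/\xi},\tag{21}$$

which implies (7), since $r\ge\xi$. ∎

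We now turn to finite steps of the cascade. Let $\theta'$ be a finer layer than $\theta$. This means that $\sigma_x\to\theta'_x\to\theta_x$ is a Markov chain, the same at every site and run independently across sites. The case $\theta'=\sigma$ is allowed. The *exact step* draws $\theta'$ from its conditional law given $\theta$.

A *convolutional step of radius $r$* has an independent hidden random variable at each site. It computes its output at $x$ by one fixed rule from the input and the hidden variables in $Q_r(x)$. Its error is the total variation distance between its joint law of input and output and that of $(\theta,\theta')$, when the input has the exact law. Let $\delta_r$ be the infimum of this error over all such steps, and let $s$ and $\xi$ refer to the input layer.

**Theorem 2.** *For every exact step and $1\le r\le L/4$,*

$$\delta_r\le CL^2e^{-cr/\xi}.\tag{22}$$

*Suppose that $s\le s_0$ and $\xi\le r\le L/40$. If the output is $\sigma$, or if the step is $y_t\to y_{t'}$ with $t'\ge2t$, then*

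$$\delta_r\ge c\,e^{-Cr/\xi}.\tag{23}$$

*Proof.* The exact step first draws $\tau$ from $\mu_\theta$. It then draws each $\theta'_x$ independently, given $\tau_x$ and $\theta_x$.

We generate $\tau$ by monotone coupling from the past[23]. The hidden variable at a site holds its Poisson clock, the uniform variables for its heat-bath updates, and one further uniform variable for the final draw. Run the same updates in $Q_r(x)$ with the ring fixed to $+$ or to $-$, and call the resulting central spins $\tau_x^\pm$. Then $\tau^-_x\le\tau_x\le\tau_x^+$, so

$$\mathbb P(\tau_x\ne\tau_x^+\mid\theta)\le\Delta_r(x)/2.$$

Using $\tau_x^+$ in place of $\tau_x$ defines a convolutional step of radius $r$. A union bound and (6) give (22).

For (23), take the two boxes in (20). If the output is $\sigma$, let $S$ and $S'$ be its sums over them, divided by $\ell^{15/8}$. For a Gaussian step, use $(y_{t'}-y_t)/(t'-t)$ in place of $\sigma$. Under the exact law, this adds independent centred Gaussians of variance at most $9/(t\ell^{7/4})\le C$.

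By Lemma 1, (F2) and (F4), both sums have bounded fourth moments under the exact law. By (20),

$$\lambda:=\mathbb E\operatorname{Cov}(S,S'\mid\theta)\ge c\,e^{-Cr/\xi}.$$

Clip both sums to $[-h,h]$. This changes each by at most $C/h$ in $L^2$, and so changes $\lambda$ by at most $C/h$.

Under a step of radius $r$, the clipped sums are conditionally independent given $\theta$, since they use disjoint hidden variables. Their conditional covariances under the two laws differ by at most $6h^2$ times the conditional total variation distance. Averaging gives

$$\lambda\le C/h+6h^2\delta_r.$$

The choice $h=2C/\lambda$ yields $\delta_r\ge c\lambda^3$. ∎

Theorem 2 produces a finite cascade. Let $n=\lceil\log_2L\rceil$, and let layer $n$ be the data. Obtain layer $j$ from layer $j+1$ by flipping each spin with probability $(1-2^{-7/8})/2$. Every layer is binary, and layer $j$ has length $\xi_j=2^{n-j}$.

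To generate a sample, draw layer $0$ with a fully connected step. For $0<\varepsilon\le\frac12$, descend from layer $j$ with radius

$$r_j=\big\lceil C\xi_j\ln(L/\varepsilon)\big\rceil.\tag{24}$$

When $r_j>L/4$, use the exact step on the whole torus. Couple this cascade with the exact one until their first difference. The errors (22) add, so the joint law of all the layers, including the data, is within $\varepsilon$ of the exact law in total variation.

The same holds for the Gaussian flow at $t_j=2^{-7(n-j)/4}$, followed by one step to $\sigma$. For a polynomially small error $\varepsilon=L^{-\alpha}$ with fixed $\alpha>0$, the bounds (22) and (23) match. Within their range, the optimal radius of each Gaussian step is of order $k^{-1}\ln L$. For even $L$, the posterior $\mu_\theta$ is itself a convolutional RBM on the two sublattices, with biases supplied by the layer above. Each unit of the cascade is computed by equilibrating this RBM in its window.

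The receptive field proposed in [1] is thus a provable property of an interacting critical field. Its size is $R_k^{-4/7}$, and no kernel does better on typical inputs. The same length governs Gaussian, binary and masked layers. Renormalization steps need not be infinitesimal, and logarithmically many local steps suffice. The windows narrow as the cascade approaches the data, which reverses the orientation suggested in [1]. These conclusions rest on the sum rule (14), which limits the number of scales at which two posterior samples can disagree over long distances. They concern the critical planar Ising model and regulators that act site by site. Momentum-dependent regulators such as those of [1,9] are not covered, and we bound the receptive field of a layer rather than its number of parameters or its training time.

**References**

1. S. N. Shah, Variational approach to unsupervised learning, arXiv:1904.10869.
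2. G. E. Hinton, S. Osindero and Y.-W. Teh, *Neural Comput.* **18**, 1527 (2006); H. Lee, R. Grosse, R. Ranganath and A. Y. Ng, *Proc. ICML* (2009).
3. P. Mehta and D. J. Schwab, arXiv:1410.3831.
4. R. Bauerschmidt, T. Bodineau and B. Dagallier, Stochastic dynamics and the Polchinski equation: an introduction, arXiv:2307.07619.
5. J. Cotler and S. Rezchikov, Renormalizing diffusion models, arXiv:2308.12355.
6. F. Hu, G. Liu, Y. F. Zhang and X. Gao, Local diffusion models and phases of data distributions, arXiv:2508.06614.
7. G. A. Gottwald, S. Liu, Y. Marzouk, S. Reich and X. T. Tong, Localized diffusion models, arXiv:2505.04417.
8. Y. F. Zhang and S. Gopalakrishnan, Stability of mixed-state phases under weak decoherence, arXiv:2511.01976.
9. K. Masuki and Y. Ashida, Renormalization group flow matching for scalable local generative modeling, arXiv:2608.23696.
10. W. Xi, When do local score models extrapolate across size?, arXiv:2606.09705.
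11. J. Ding, F. Huang and A. Xia, A phase transition and critical phenomenon for the two-dimensional random field Ising model, arXiv:2310.12141.
12. A. Nahum and J. L. Jacobsen, Bayesian critical points in classical lattice models, arXiv:2504.01264.
13. Planted measures and planar Ising interfaces: reconstruction, random-field limits, and quenched singularity, arXiv:2612.27205.
14. J. Ding, J. Song and R. Sun, A new correlation inequality for Ising models with external fields, arXiv:2107.09243, Theorem 1.1.
15. H. Duminil-Copin, C. Hongler and P. Nolin, *Commun. Pure Appl. Math.* **64**, 1165 (2011), Theorem 1 and Section 5; B. M. McCoy and T. T. Wu, *The Two-Dimensional Ising Model* (1973).
16. L. Köhler-Schindler and V. Tassion, Crossing probabilities for planar percolation, arXiv:2011.04618, Theorem 1.
17. C. M. Newman, *Z. Wahrsch. Verw. Gebiete* **33**, 75 (1975).
18. S. Karlin and Y. Rinott, *J. Multivariate Anal.* **10**, 467 (1980).
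19. M. Aizenman, M. Harel and R. Peled, *J. Stat. Phys.* **180**, 304 (2020).
20. A. Bowditch and R. Sun, *Ann. Probab.* **50**, 419 (2022).
21. A. El Alaoui and A. Montanari, *IEEE Trans. Inf. Theory* **68**, 7423 (2022).
22. P. Erdős and J. Spencer, *Discrete Appl. Math.* **30**, 151 (1991).
23. J. G. Propp and D. B. Wilson, *Random Struct. Algorithms* **9**, 223 (1996); J. van den Berg and J. E. Steif, *Ann. Probab.* **27**, 1501 (1999).
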